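# Exact Data-driven $\mathcal H_2$ Control: One Lossless LMI for Instantaneous, Frobenius and QMI Noise Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the design of a state feedback that minimizes the worst-case $\mathcal H_2$ cost over all linear systems compatible with noisy data. For instantaneous noise bounds, only sufficient linear matrix inequality (LMI) conditions have been available. For energy bounds, the known necessary and sufficient conditions presuppose a common Lyapunov function. We give one LMI of polynomial size that solves the problem exactly, without this restriction, in two regimes, under a nondegeneracy condition on the plant. First, it is exact once the signal-to-noise ratio exceeds an explicit threshold. This covers instantaneous bounds, quadratic matrix inequality (QMI) bounds, and generalized Frobenius bounds without Kronecker structure. Second, for random noise that fills an instantaneous bound, it is almost surely exact after finitely many samples, at any signal-to-noise ratio. In both regimes the resulting gain is the linear quadratic regulator of a least favorable compatible system, and no nonlinear or adaptive controller has a smaller worst-case cost.

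**Index Terms:** Data-driven control, data informativity, LMIs, robust control, exact relaxations.

## I. Introduction

Direct data-driven control computes controllers from measured trajectories [2], [3]. Noisy data are explained by many systems, and a guarantee for the true system has to hold for all of them. A basic aim of the field is to find tractable conditions that hold exactly when such a guarantee is possible.

For noise bounded by a QMI, matrix versions of the S-lemma give necessary and sufficient LMI conditions [4], [5]. Huang, Camlibel and van Waarde [1] recently obtained such conditions for generalized Frobenius norm bounds with a Kronecker structure, and raised the question of relaxing that structure. These results require all compatible systems to share one Lyapunov function. Stability without a common Lyapunov function is studied in [9].

Less is known when each noise sample is bounded separately. The lossy S-procedure gives sufficient conditions with one multiplier per sample [4], [6], and sum-of-squares relaxations are used in [7], [8], [10]. As pointed out in [1], no tractable necessary and sufficient condition is known for this model. There is reason to doubt that one exists for all data, because robust stability analysis with several real parameters is NP-hard [11]. Even for norm-ball uncertainty, the robust linear quadratic problem is usually replaced by an upper bound [12].

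In this paper, we show that the worst-case $\mathcal H_2$ problem is nevertheless solved exactly by one LMI when the data are accurate or the experiment is long. The LMI combines two known tools: the extended $\mathcal H_2$ inequality of de Oliveira, Geromel and Bernussou [13], and the lowest-order matrix sum-of-squares relaxation of Scherer and Hol [14]. Our contribution is the proof that this combination loses nothing. Earlier theory provides asymptotically exact hierarchies [14] and a posteriori tests of exactness [15]. Our high signal-to-noise result is related in spirit to Polyak's convexity principle for small balls [16] and to the local stability of semidefinite relaxations [17].

The contributions are the following.

1. For all three noise models, the LMI is necessary and sufficient for $\mathcal H_2$ control above an explicit signal-to-noise threshold. The threshold is polynomial in the problem constants and independent of the number of samples (Theorem 2).
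2. For instantaneous bounds and random noise that fills the bound, the LMI is almost surely necessary and sufficient from some finite time on, at any signal-to-noise ratio (Theorem 3).
3. In contrast, with two or more states, the cost certified by the S-procedure of [4], [6] stays a fixed distance above the model-based optimum, however many bounded samples are collected (Proposition 1).

Section II states the problem and Section III introduces the LMI. Section IV derives a criterion for exactness, which Section V applies. Sections VI and VII contain examples and conclusions.

### Notation

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_{\rm F}$ for the Frobenius norm, and $\langle A,B\rangle=\operatorname{tr}(A^\top B)$. The symmetric $k\times k$ matrices form the set $\mathbb S^k$, ordered by $\succeq$. Distances between matrices are measured in the Frobenius norm.

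## II. Preliminaries

### A. System, data and noise

Consider the system
$$x(t+1)=A_sx(t)+B_su(t)+w(t),\tag{1}$$
with $x(t)\in\mathbb R^n$ and $u(t)\in\mathbb R^m$. Put $d=n+m$, and identify a pair $(A,B)$ with $\Theta=[A\ \ B]\in\mathbb R^{n\times d}$. The true system $\Theta_s$ is unknown. The data are
$$z(t)=\begin{bmatrix}x(t)\\u(t)\end{bmatrix},\quad Z=[z(0)\ \cdots\ z(T-1)],\quad X_+=[x(1)\ \cdots\ x(T)].$$
The noise matrix $W=X_+-\Theta_sZ$ belongs to a known set $\mathcal W$, which is one of the following:

- $\mathcal W_{\rm ib}(\epsilon)$: every column of $W$ has squared norm at most $\epsilon$.
- $\mathcal W_{\rm F}(\Phi)$: $[1\ \ \operatorname{vec}(W)^\top]\,\Phi\,[1\ \ \operatorname{vec}(W)^\top]^\top\ge0$, where $\Phi_{22}\preceq0$. No Kronecker structure is assumed.
- $\mathcal W_{\rm qmi}(\Psi)$: $[I\ \ W]\,\Psi\,[I\ \ W]^\top\succeq0$, where $\Psi_{22}\preceq0$.

In each case, the set of compatible systems has the form
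$$\Sigma=\{\Theta\mid X_+-\Theta Z\in\mathcal W\}=\{\Theta\mid g_j(\Theta)\succeq0\text{ for all }j\},$$
for finitely many concave quadratic functions $g_j:\mathbb R^{n\times d}\to\mathbb S^{q_j}$. We make the following standing assumption.

**Assumption 1.** The set $\Sigma$ is bounded, and some $\Theta$ satisfies $g_j(\Theta)\succ0$ for all $j$.

The constraints for the three models can then be written, respectively, as
$$g_t(\Theta)=\epsilon-\|x(t+1)-\Theta z(t)\|^2,\quad t=0,\dots,T-1,\tag{2}$$
$$g(\Theta)=S-\operatorname{vec}(\Theta-\Theta_c)^\top H\operatorname{vec}(\Theta-\Theta_c),\tag{3}$$
$$g(\Theta)=S-(\Theta-\Theta_c)H(\Theta-\Theta_c)^\top.\tag{4}$$
Here $\Theta_c$, $H\succ0$ and $S\succ0$ are determined by the data, and $S$ is a scalar in (3).

### B. Informativity for $\mathcal H_2$ control

Let $y=Cx+Du\in\mathbb R^p$ be a given performance output. We assume that $[C\ \ D]$ has full column rank, and scale it so that $[C\ \ D]^\top[C\ \ D]\succeq I$.

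For the feedback $u=Kx$, let $J(K,\Theta)$ be the squared $\mathcal H_2$ norm from $w$ to $y$, with $J=\infty$ if $A+BK$ is not Schur stable. Put $J_{\rm opt}(\Theta)=\inf_KJ(K,\Theta)$.

**Definition 1.** The data are *informative for $\mathcal H_2$ control with performance $\gamma$* if there is a $K$ such that $J(K,\Theta)<\gamma^2$ for all $\Theta\in\Sigma$.

Unlike the notion used in [1], [4], this definition does not ask for a common Lyapunov function.

We use the following standard facts [20]. The stabilizable systems form an open set. On this set the optimal gain exists and is unique, and both it and $J_{\rm opt}$ depend smoothly on $\Theta$. We call $\Theta$ *regular* if it is stabilizable and its optimal closed-loop matrix is nonsingular.

If $C^\top D=0$, the optimal closed-loop matrix is $(I+B(D^\top D)^{-1}B^\top P)^{-1}A$, where $P$ is the stabilizing Riccati solution. A stabilizable system is then regular exactly when $A$ is nonsingular, as is the case for every sampled continuous-time system.

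### C. Motivation

For $\mathcal W_{\rm ib}(\epsilon)$, the established design is the S-procedure of [4], [6]; see [1, Prop. 1(i) and Sec. VI-C]. Write $\Pi=[I\ \ K^\top]^\top$ and $Q=P-(C+DK)^\top(C+DK)$. Up to a change of variables, this design certifies the cost $\operatorname{tr}P$ by finding $P$, $K$ and $\alpha_t\ge0$ such that $Q\succ0$ and
$$\begin{bmatrix}P^{-1}&0\\0&-\Pi Q^{-1}\Pi^\top\end{bmatrix}\succeq\sum_{t=0}^{T-1}\alpha_t\begin{bmatrix}I&x(t+1)\\0&-z(t)\end{bmatrix}\begin{bmatrix}\epsilon I&0\\0&-1\end{bmatrix}\begin{bmatrix}I&x(t+1)\\0&-z(t)\end{bmatrix}^\top.\tag{5}$$
More data cannot remove the conservatism of this condition, even if $\Sigma$ shrinks to a point.

**Proposition 1.** Let $n\ge2$, $\epsilon>0$ and $R>0$, and let $\Theta_s$ be regular. There is a $c>0$, depending only on $\Theta_s$, $C$, $D$ and $\epsilon/R^2$, with the following property. For every $T$ and all data with $\|z(t)\|\le R$, every solution of (5) satisfies $\operatorname{tr}P\ge J_{\rm opt}(\Theta_s)+c$.

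The proof is in the appendix. We are led to the following problem.

**Problem 1.** Find an LMI of polynomial size, and conditions on the data, under which feasibility of the LMI is equivalent to informativity in the sense of Definition 1.

## III. A new design LMI

We first recall the certificates of [14] at their lowest order. For $g\in\mathbb S^q$ and $\Lambda\in\mathbb S^{qk}$ with $k\times k$ blocks $\Lambda^{ab}$, put $g*\Lambda=\sum_{a,b}g_{ab}\Lambda^{ab}$. For scalar $g$ this is $g\Lambda$, and for $k=1$ it is $\operatorname{tr}(g\Lambda)$.

Let $\zeta=[1\ \ \operatorname{vec}(\Theta)^\top]^\top$. Define $\mathcal P_k$ as the set of functions $F:\mathbb R^{n\times d}\to\mathbb S^k$ of the form
$$F(\Theta)=(\zeta\otimes I_k)^\top\Omega\,(\zeta\otimes I_k)+\sum_jg_j(\Theta)*\Lambda_j,\qquad\Omega\succeq0,\quad\Lambda_j\succeq0.\tag{6}$$
Comparing coefficients in (6) gives linear equations, so membership in $\mathcal P_k$ is an LMI.

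**Lemma 1.** The following statements hold.

1. Every $F\in\mathcal P_k$ is positive semidefinite on $\Sigma$.
2. The sets $\mathcal P_k$ are closed under sums and under congruences $F\mapsto M^\top FM$ with constant, possibly rectangular, $M$. They contain $U^\top U$ for every affine matrix function $U$.
3. If a scalar affine function $\beta$ is nonnegative on $\Sigma$, then there are $\Lambda_j\succeq0$ such that $\beta-\sum_j\operatorname{tr}(g_j\Lambda_j)\ge0$ on $\mathbb R^{n\times d}$. In particular, $\beta\in\mathcal P_1$.

*Proof.* For any vector $v$, we have $v^\top(g*\Lambda)v=\operatorname{tr}\big(g\,(I\otimes v)^\top\Lambda(I\otimes v)\big)$. This gives statement 1.

A congruence replaces $\Omega$ and $\Lambda_j$ by their congruences with $I\otimes M$. An affine $U$ can be written as $U_0(\zeta\otimes I)$. This gives statement 2.

The first claim in statement 3 is Lagrange duality for minimizing $\beta$ over $\Sigma$. The dual optimum is attained and there is no gap, by Assumption 1 [21, Sec. 5.9]. The second claim follows because a nonnegative quadratic function equals $\zeta^\top\Omega\zeta$ for some $\Omega\succeq0$. ∎

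By statement 2, if $F\in\mathcal P_k$ and $M\succeq0$ is a constant $r\times r$ matrix, then $F\otimes M\in\mathcal P_{kr}$.

The design variables are $\eta\in\mathbb R$, $G\in\mathbb R^{n\times n}$, $L\in\mathbb R^{m\times n}$, and an affine function $V:\mathbb R^{n\times d}\to\mathbb S^{n+p}$. The diagonal blocks of $V$ are $V_{11}\in\mathbb S^n$ and $V_{22}\in\mathbb S^p$. With $\Theta=[A\ \ B]$, the *design LMI* is
$$F:=\begin{bmatrix}V(\Theta)&\begin{bmatrix}AG+BL\\CG+DL\end{bmatrix}\\[2mm]\star&G+G^\top-I-V_{11}(\Theta)\end{bmatrix}\in\mathcal P_{2n+p},\qquad\operatorname{tr}V_{22}(\Theta)\equiv\eta,\tag{7}$$
where $\star$ is determined by symmetry.

The matrix $\Omega$ has size $(2n+p)(nd+1)$. For $\mathcal W_{\rm F}$ and $\mathcal W_{\rm qmi}$, the size of (7) does not depend on $T$. For $\mathcal W_{\rm ib}$, there is one multiplier of size $2n+p$ per sample.

**Definition 2.** The LMI (7) is *exact* if it is feasible with $\eta=J_{\rm opt}(\Theta_*)$ for some $\Theta_*\in\Sigma$.

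**Theorem 1.** If (7) holds, then $G$ is nonsingular and $K=LG^{-1}$ satisfies $J(K,\Theta)\le\eta$ for all $\Theta\in\Sigma$. If (7) is exact, then
$$\min\{\eta\mid(7)\text{ is feasible}\}=\min_K\max_{\Theta\in\Sigma}J(K,\Theta)=\max_{\Theta\in\Sigma}J_{\rm opt}(\Theta),\tag{8}$$
and every minimizer of $\eta$ yields the optimal gain of $\Theta_*$. In that case, the following are equivalent for every $\gamma>0$:

1. The data are informative for $\mathcal H_2$ control with performance $\gamma$.
2. The LMI (7) is feasible with $\eta<\gamma^2$.
3. Every $\Theta\in\Sigma$ satisfies $J_{\rm opt}(\Theta)<\gamma^2$.

*Proof.* The first part follows the argument of [13]. Fix $\Theta\in\Sigma$, so that $F(\Theta)\succeq0$. Then $Y:=I+V_{11}(\Theta)\succeq I$ and $G+G^\top\succeq Y$, so $G$ is nonsingular. Since $G^\top Y^{-1}G\succeq G+G^\top-Y$, a Schur complement gives
$$V(\Theta)\succeq\begin{bmatrix}A+BK\\C+DK\end{bmatrix}Y\begin{bmatrix}A+BK\\C+DK\end{bmatrix}^\top.$$
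The upper left block reads $Y\succeq I+(A+BK)Y(A+BK)^\top$. Hence $A+BK$ is stable and $Y$ dominates the controllability Gramian. The lower right block then gives $J(K,\Theta)\le\eta$.

It follows that the three quantities in (8), read as infima and suprema, are nonincreasing from left to right. Exactness makes them all equal to $J_{\rm opt}(\Theta_*)$. The claim about minimizers follows from uniqueness of the optimal gain of $\Theta_*$. Finally, $2\Rightarrow1\Rightarrow3$ always holds, and exactness gives $3\Rightarrow2$. ∎

## IV. Methodology

This section reduces exactness to a family of $2\times2$ conditions. Fix a stabilizable $\Theta_*\in\Sigma$ with optimal gain $K_*$, and put
$$J_*=J_{\rm opt}(\Theta_*),\qquad\Pi=\begin{bmatrix}I\\K_*\end{bmatrix},\qquad A_c=\Theta_*\Pi,\qquad C_c=[C\ \ D]\Pi,\qquad\mathcal A=\begin{bmatrix}A_c\\C_c\end{bmatrix}.$$
Let $P$ and $Y$ solve $P=A_c^\top PA_c+C_c^\top C_c$ and $Y=A_cYA_c^\top+I$. Define
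$$\Gamma=2PA_cY,\qquad\Delta=\Theta-\Theta_*,\qquad E=\Delta\Pi,\qquad\ell=-\langle\Gamma,E\rangle.$$
Thus $E$ is the change in the closed-loop matrix. Its entries $e_1,\dots,e_{n^2}$ and $\ell$ are affine functions of $\Theta$. For every $\Xi\in\mathbb S^n$,
$$\operatorname{tr}(C_c\Xi C_c^\top)=\operatorname{tr}\big(P(\Xi-A_c\Xi A_c^\top)\big).\tag{9}$$

**Lemma 2.** We have $\nabla J_{\rm opt}(\Theta_*)=\Gamma\Pi^\top=-\nabla\ell$. Moreover, $P,Y\succeq I$, $J_*\ge1$, and
$$\|Y\|,\ \|\Pi\|^2,\ \|\mathcal A\|^2,\ \|A_cY\|\le J_*,\qquad\|\Gamma\|_{\rm F}\le2J_*^2,\qquad\sigma_{\min}(\Gamma)\ge2\sigma_{\min}(A_c).$$

*Proof.* The functions $J_{\rm opt}\le J(K_*,\cdot)$ agree at $\Theta_*$, so their gradients agree there. The derivative $\Xi$ of the controllability Gramian in the direction $\Delta$ satisfies $\Xi-A_c\Xi A_c^\top=EYA_c^\top+A_cYE^\top$. By (9), the derivative of the cost is $\langle\Gamma,E\rangle$.

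Next, $P\succeq C_c^\top C_c\succeq\Pi^\top\Pi\succeq I$ and $J_*=\operatorname{tr}P=\operatorname{tr}(C_cYC_c^\top)\ge\operatorname{tr}Y$. Also $\mathcal A^\top\mathcal A\preceq P$ and $A_cYA_c^\top\preceq Y$. The stated bounds follow. ∎

The next result is the main technical step. It constructs a parameter-dependent Lyapunov function whose certified cost is constant and equal to $J_*$.

**Proposition 2.** Let $\mu\ge50n^4J_*^5(J_*+p)$, and suppose that
$$\begin{bmatrix}\ell&e_i\\e_i&1/\mu\end{bmatrix}\in\mathcal P_2,\qquad i=1,\dots,n^2.\tag{10}$$
Then (7) is feasible with $\eta=J_*$, and is therefore exact.

*Proof.* Put $a=1/(J_*+p)$ and $\bar E=[E^\top\ \ 0]^\top\in\mathbb R^{(n+p)\times n}$. Let $\Xi$ solve
$$\Xi-A_c\Xi A_c^\top=EYA_c^\top+A_cYE^\top+a\ell I.\tag{11}$$
It is a linear function of $E$. Choose $G=Y$, $L=K_*Y$ and
$$V=\mathcal A(Y+\Xi)\mathcal A^\top+\bar EY\mathcal A^\top+\mathcal AY\bar E^\top+a\ell I_{n+p}.$$
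By (11), $I+V_{11}=Y+\Xi$. By (9) and (11),
$$\operatorname{tr}V_{22}=J_*+(-\ell+aJ_*\ell)+ap\ell=J_*.$$

It remains to show that $F\in\mathcal P_{2n+p}$. The off-diagonal block of $F$ is $(\mathcal A+\bar E)Y$, and its lower right block is $Y-\Xi$. With $U=\bar EY+\mathcal A\Xi$, direct multiplication gives
$$F=\begin{bmatrix}I&\mathcal A\\0&I\end{bmatrix}\tilde F\begin{bmatrix}I&\mathcal A\\0&I\end{bmatrix}^\top,\qquad\tilde F=\begin{bmatrix}a\ell I&U\\U^\top&Y-\Xi\end{bmatrix}.$$
By Lemma 1, it suffices to show that $\tilde F\in\mathcal P_{2n+p}$.

Write $\Xi=\sum_ie_i\Xi_i$ and $U=\sum_ie_iU_i$ with constant matrices $\Xi_i$ and $U_i$. By Lemma 2, the right-hand side of (11) has norm at most $4J_*\|E\|_{\rm F}$. For symmetric $M$, the solution of $\Xi-A_c\Xi A_c^\top=M$ lies between $-\|M\|Y$ and $\|M\|Y$. Hence
$$\|\Xi_i\|\le4J_*^2,\qquad\|U_i\|\le5J_*^{5/2}.$$

We first treat the off-diagonal block. Take the Kronecker product of (10) with $I_{n+p}$, apply the congruence $\operatorname{diag}(bI,U_i/b)$ with $b^2=a/n^2$, and sum over $i$. This gives
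$$\begin{bmatrix}a\ell I&U\\U^\top&M_0\end{bmatrix}\in\mathcal P_{2n+p},\qquad M_0=\frac{n^2}{a\mu}\sum_iU_i^\top U_i\preceq\frac{25n^4J_*^5}{a\mu}I\preceq\tfrac12I.\tag{12}$$

We next treat $\Xi$. On $\Sigma$, (10) implies $\mu e_i^2\le\ell\le2nJ_*^2\max_k|e_k|$ for every $i$. Thus $|e_i|\le r:=2nJ_*^2/\mu$ on $\Sigma$, and $r\pm e_i\in\mathcal P_1$ by Lemma 1. With $s=4J_*^2$,
$$rsI-e_i\Xi_i=\tfrac12(r-e_i)(sI+\Xi_i)+\tfrac12(r+e_i)(sI-\Xi_i)\in\mathcal P_n.$$
Since $n^2rs=8n^3J_*^4/\mu\le\frac12$, summing over $i$ gives $\frac12I-\Xi\in\mathcal P_n$.

Finally, $\tilde F$ is obtained from the matrix in (12) by adding $\frac12I-\Xi$ and the constant matrix $Y-M_0-\frac12I\succeq0$ to its lower right block. Hence $\tilde F\in\mathcal P_{2n+p}$. ∎

We will apply Proposition 2 at a *least favorable system*, that is, a maximizer of $J_{\rm opt}$ over $\Sigma$. One exists if every system in the compact set $\Sigma$ is stabilizable.

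**Lemma 3.** Let $\Theta_*$ be least favorable. Then there are $\Lambda_j\succeq0$ such that
$$q:=\ell-\sum_j\operatorname{tr}(g_j\Lambda_j)$$
is a positive semidefinite quadratic form in $\Delta$. In particular, $\nabla q(\Theta_*)=0$, and $\operatorname{tr}(g_j(\Theta_*)\Lambda_j)=0$ for all $j$.

*Proof.* Since $\Sigma$ is convex, first-order optimality and Lemma 2 give $\ell\ge0$ on $\Sigma$. Lemma 1 provides multipliers for which $q\ge0$ everywhere. As $q(\Theta_*)=-\sum_j\operatorname{tr}(g_j(\Theta_*)\Lambda_j)\le0$, the quadratic function $q$ attains its minimum $0$ at $\Theta_*$. ∎

## V. Exact data-driven control design

We verify (10) in two ways. At a high signal-to-noise ratio, $\Sigma$ is strongly curved at $\Theta_*$ in the directions that affect the closed loop. For long experiments, $\Theta_*$ is a sharp vertex of $\Sigma$.

### A. High signal-to-noise ratio

For $\mathcal W_{\rm ib}(\epsilon)$, let $\epsilon_0=\min_\Theta\max_t\|x(t+1)-\Theta z(t)\|^2$. This is the smallest noise level that explains the data, and $\epsilon_0<\epsilon$ by Assumption 1. Define the noise-to-signal index
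$$\nu=\frac{\epsilon\operatorname{diam}\Sigma}{\epsilon-\epsilon_0}\quad\text{for (2)},\qquad\nu=\frac{(\|H\|\,\|S\|)^{1/2}}{\lambda_{\min}(H)}\quad\text{for (3) and (4)}.$$

**Theorem 2.** Consider any of the three noise models. Suppose that every system in $\Sigma$ is stabilizable, and let $\Theta_*$ be least favorable, with $\sigma=\sigma_{\min}(A_c)$. If
$$\nu\le\frac{\sigma^2}{100\,n^4J_*^8\,(J_*+p)},\tag{13}$$
then (7) is exact.

*Proof.* Since $\nu>0$ and $A_c$ is stable, we have $0<\sigma<1$. Put $\mu=\sigma^2/(2J_*^{5/2}\nu)$. By (13), $\mu$ satisfies the bound in Proposition 2. We claim that the form $q$ of Lemma 3 satisfies
$$q\ge\mu\|E\|_{\rm F}^2\quad\text{on }\mathbb R^{n\times d}.\tag{14}$$
Given (14), the function $q-\mu e_i^2$ is a nonnegative quadratic, so $\ell-\mu e_i^2\in\mathcal P_1$. Therefore
$$\begin{bmatrix}\ell&e_i\\e_i&1/\mu\end{bmatrix}=\begin{bmatrix}\ell-\mu e_i^2&0\\0&0\end{bmatrix}+\mu\begin{bmatrix}e_i\\1/\mu\end{bmatrix}\begin{bmatrix}e_i\\1/\mu\end{bmatrix}^\top\in\mathcal P_2,$$
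and Proposition 2 applies. It remains to prove (14) for each model.

*Instantaneous bounds.* Let $\lambda_t\ge0$ be the multipliers, $\lambda=\sum_t\lambda_t$, and $r_t=x(t+1)-\Theta_*z(t)$. Lemma 3 gives
$$q=\sum_t\lambda_t\|\Delta z(t)\|^2,\qquad-\Gamma\Pi^\top=2\sum_t\lambda_tr_tz(t)^\top.$$
Hence $E\Gamma^\top=-2\sum_t\lambda_t\Delta z(t)r_t^\top$. Using $\|r_t\|^2\le\epsilon$ and the Cauchy–Schwarz inequality,
$$2\sigma\|E\|_{\rm F}\le\|E\Gamma^\top\|_{\rm F}\le2(\epsilon\lambda q)^{1/2}.$$
To bound $\lambda$, let $\Theta_0\in\Sigma$ attain $\epsilon_0$. Since $q(\Theta_0)\ge0$, Lemma 2 gives
$$(\epsilon-\epsilon_0)\lambda\le\sum_t\lambda_tg_t(\Theta_0)\le\ell(\Theta_0)\le2J_*^{5/2}\operatorname{diam}\Sigma.$$
Thus $\epsilon\lambda\le2J_*^{5/2}\nu$, which proves (14).

*Generalized Frobenius bounds.* There is one multiplier $\lambda\ge0$, and
$$q=\lambda\operatorname{vec}(\Delta)^\top H\operatorname{vec}(\Delta),\qquad\operatorname{vec}(\Gamma\Pi^\top)=2\lambda H\operatorname{vec}(\Theta_*-\Theta_c).$$
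Since $\Theta_*\in\Sigma$, taking norms in the second identity gives $2\sigma\le2\lambda(\|H\|S)^{1/2}$. Therefore
$$q\ge\frac{\sigma}{\nu}\|\Delta\|_{\rm F}^2\ge\frac{\sigma}{J_*\nu}\|E\|_{\rm F}^2\ge\mu\|E\|_{\rm F}^2.\tag{15}$$

*QMI bounds.* Here $q=\operatorname{tr}(\Lambda\Delta H\Delta^\top)$ and $\Gamma\Pi^\top=2\Lambda(\Theta_*-\Theta_c)H$. For a unit eigenvector $v$ of $\Lambda$ with eigenvalue $\lambda$,
$$2\sigma\le\|\Pi\Gamma^\top v\|=2\lambda\|H(\Theta_*-\Theta_c)^\top v\|\le2\lambda(\|H\|\,\|S\|)^{1/2}.$$
This bounds $\lambda_{\min}(\Lambda)$ from below, and (15) follows again. ∎

The hypothesis can be stated in terms of the true system.

**Corollary 1.** Let $\Theta_s$ be regular. There is a $\nu_0>0$, depending only on $\Theta_s$, $C$ and $D$, such that (7) is exact for every $T$ and all data with $\nu\le\nu_0$. In particular, (7) is exact for $\mathcal W_{\rm ib}(\epsilon)$ if, for some $\kappa\in(0,1]$,
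$$\|w(t)\|^2\le(1-\kappa)\epsilon\ \text{ for all }t,\qquad\frac{\lambda_{\min}(ZZ^\top)}{\epsilon T}\ge\frac4{\kappa^2\nu_0^2}.$$

*Proof.* In all three models, $\Theta_s\in\Sigma$ and $\operatorname{diam}\Sigma\le2\sqrt n\,\nu$. Near $\Theta_s$, every system is stabilizable and the right-hand side of (13) is positive and continuous. This proves the first claim.

For the second, $\epsilon-\epsilon_0\ge\kappa\epsilon$, and $\|(\Theta-\Theta')Z\|_{\rm F}\le2\sqrt{\epsilon T}$ for all $\Theta,\Theta'\in\Sigma$. Hence $\operatorname{diam}\Sigma\le\kappa\nu_0$ and $\nu\le\nu_0$. ∎

### B. Long experiments

We now consider $\mathcal W_{\rm ib}(\epsilon)$ with arbitrary $\epsilon>0$, along one infinite trajectory. Let $\Sigma_T$ be the set of systems compatible with the first $T$ samples. Let $\mathcal F_t$ be the $\sigma$-field generated by $z(0),\dots,z(t)$.

**Assumption 2.** The following hold, with deterministic constants independent of $t$.

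1. Given $\mathcal F_t$, the noise $w(t)$ has a density that lies between two positive constants on $\{\|w\|^2\le\epsilon\}$ and vanishes elsewhere.
2. Given $\mathcal F_{t-1}$ and $x(t)$, the input $u(t)$ has a density bounded by a constant.
3. $\|z(t)\|\le R$ almost surely.

For example, $x(0)$ may be fixed, the noise independent and uniform on the ball, and the input a stabilizing linear feedback plus an independent uniform excitation of any positive amplitude.

**Theorem 3.** Let Assumption 2 hold. Let $\Theta_s$ be stabilizable with a nonzero optimal closed-loop matrix. Then there is an almost surely finite $T_0$ such that, for every $T\ge T_0$, Assumption 1 holds and (7) is exact. Moreover,
$$\mathbb P(T_0>T)=O(T^{-\beta})\quad\text{for every }\beta<\tfrac12,$$
and the optimal value of (7) is almost surely $J_{\rm opt}(\Theta_s)+O(T^{-1}\log T)$.

*Proof.* Fix $\alpha\in(0,1)$ and a large power $M$ of two. We treat all $T\in[M,2M]$ at once. Put $N=nd$ and $h_t=w(t)z(t)^\top$. All constants below are positive, deterministic and independent of $M$.

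For $t\ge1$, Assumption 2 shows that $z(t)$ and $(z(t),w(t))$ have bounded densities given $\mathcal F_{t-1}$. The pair $(z(t),w(t))$ is $\mathcal F_{t+1}$-measurable. We also use the identity
$$g_t(\Theta_s+\Upsilon)=g_t(\Theta_s)+2\langle\Upsilon,h_t\rangle-\|\Upsilon z(t)\|^2,\qquad g_t(\Theta_s)=\epsilon-\|w(t)\|^2.\tag{16}$$

*Step 1: $\Sigma_T$ is small.* Bounds of this type are known [18], [19]; we include the short argument.

Let $\|\Upsilon\|_{\rm F}=1$ and $t\ge1$. Since $z(t)$ is bounded and has a bounded conditional density, $\|\Upsilon z(t)\|$ exceeds a constant with conditional probability at least $\frac12$. Given $z(t)$, consider the vectors $w$ with $0\le\epsilon-\|w\|^2\le\delta$ that make an angle of at most $\pi/3$ with $-\Upsilon z(t)$. For small $\delta$, their volume is at least a constant times $\delta$. Hence there are constants $b$ and $c_1$, independent of $\Upsilon$, such that for all small $\delta$,
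$$\mathbb P\big(g_t(\Theta_s)\le\delta,\ \langle\Upsilon,h_t\rangle\le-2b\ \big|\ \mathcal F_{t-1}\big)\ge c_1\delta.$$

Take $\delta=2\log M/(c_1M)$. By successive conditioning, the probability that this event fails for all odd $t<M$ is at most $(1-c_1\delta)^{M/2}\le1/M$. Apply this to a finite net of the unit sphere with mesh $b/(R\sqrt\epsilon)$, and use $\|h_t\|_{\rm F}\le R\sqrt\epsilon$. With probability $1-O(1/M)$,
$$\text{for every unit }\Upsilon\text{ there is a }t<M\text{ with }g_t(\Theta_s)\le\delta\text{ and }\langle\Upsilon,h_t\rangle\le-b.\tag{17}$$
By (16), for $T\ge M$ the set $\Sigma_T$ then lies in the ball $\mathcal B$ of radius $\rho=\delta/(2b)$ around $\Theta_s$.

*Step 2: the relevant samples are separated in time.* By (16), there is a $c_2\ge1$ such that every constraint with $t<2M$ that vanishes somewhere in $\mathcal B$ has its index in
$$\mathcal I=\{t<2M\mid g_t(\Theta_s)\le c_2\delta\}.$$
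We have $\mathbb P(t\in\mathcal I\mid\mathcal F_t)=O(\delta)$. So, outside an event of probability $O(\delta+M\delta^2)$, the set $\mathcal I$ contains neither $0$ nor two consecutive integers. Under (17), the matrices $h_t$ with $t\in\mathcal I$ span $\mathbb R^{n\times d}$, and therefore $|\mathcal I|\ge N$.

*Step 3: the relevant samples are in general position.* Put $\xi_s=-\nabla J_{\rm opt}(\Theta_s)$. It is nonzero by Lemma 2 and the hypothesis on $\Theta_s$. Identifying matrices with vectors in $\mathbb R^N$, define
$$f=\det\big(\xi_s,\ \omega_1z_1^\top,\ \dots,\ \omega_{N-1}z_{N-1}^\top\big).$$
This is a multilinear form in the vectors $\omega_i\in\mathbb R^n$ and $z_i\in\mathbb R^d$. It is not identically zero, because rank-one matrices span $\mathbb R^{n\times d}$.

Let the $\omega_i$ be uniform on the unit sphere and the $z_i$ uniform on the ball of radius $R$, all independent. A random vector $v$ of either kind satisfies $\mathbb E|a^\top v|^{-\alpha}\le c\|a\|^{-\alpha}$ for all $a\ne0$. Integrate out the last argument of $f$, and bound the norm of its coefficient vector from below by one coordinate that is not identically zero. That coordinate is a nonzero multilinear form in the remaining arguments. By induction, $\mathbb E|f|^{-\alpha}<\infty$, and so $\mathbb P(|f|\le\tau)=O(\tau^\alpha)$.

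Now fix indices $1\le t_1<\dots<t_{N-1}<2M$ with gaps of at least two. By successive conditioning, the pairs $(z(t_i),w(t_i))$ have a bounded joint density. Using polar coordinates for each $w(t_i)$, we obtain
$$\mathbb P\big(t_1,\dots,t_{N-1}\in\mathcal I,\ |\det(\xi_s,h_{t_1},\dots,h_{t_{N-1}})|\le\tau\big)=O(\delta^{N-1}\tau^\alpha).$$
Choose $\tau=M^{-1/2}\log M$ and sum over the $O(M^{N-1})$ tuples. Together with Steps 1 and 2, this shows that outside an event of probability $O(M^{-\alpha/2}\log^NM)$, both (17) and
$$|\det(\xi_s,h_{t_1},\dots,h_{t_{N-1}})|>\tau\quad\text{for all distinct }t_1,\dots,t_{N-1}\in\mathcal I\tag{18}$$
hold.

*Step 4: the least favorable system is a sharp vertex.* Assume (17) and (18), and let $T\in[M,2M]$. Assumption 1 holds almost surely, since $\Sigma_T\subseteq\mathcal B$ and $\|w(t)\|^2<\epsilon$. For large $M$, all systems in $\mathcal B$ are stabilizable. Let $\Theta_*$ be least favorable in $\Sigma_T$. Then $J_*=J_{\rm opt}(\Theta_s)+O(\rho)$, and
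$$\xi_*:=\nabla\ell=\xi_s+O(\rho),\qquad\tilde h_t:=\tfrac12\nabla g_t(\Theta_*)=h_t+O(\rho).$$

Since $\rho=o(\tau)$, (18) holds for $\xi_*$ and the $\tilde h_t$ with $\tau/2$ in place of $\tau$. The $\tilde h_t$ are bounded and $|\mathcal I|\ge N$. Hence $\xi_*$ has distance at least $c_3\tau$ from the span of any $N-1$ or fewer of the $\tilde h_t$ with $t\in\mathcal I$.

Let $\mathcal K$ be the convex cone generated by those $\tilde h_t$ for which $t<T$ and $g_t(\Theta_*)=0$. These indices lie in $\mathcal I$, and $\xi_*\in\mathcal K$ by Lemma 3. By Carathéodory's theorem, each point of $\mathcal K$ is a positive combination of linearly independent generators. If $N$ generators are used, the point is interior. So every boundary point of $\mathcal K$ lies in the span of at most $N-1$ generators. It follows that $\mathcal K$ contains the closed ball of radius $c_3\tau$ around $\xi_*$.

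For $\Theta\in\Sigma_T$ and each generator, concavity gives $0\le g_t(\Theta)\le2\langle\tilde h_t,\Delta\rangle$. Thus every element of $\mathcal K$ has a nonnegative inner product with $\Delta$. Applying this to $\xi_*-c_3\tau\Delta/\|\Delta\|_{\rm F}$ gives
$$\ell\ge c_3\tau\|\Delta\|_{\rm F}\quad\text{on }\Sigma_T.$$

*Step 5: exactness.* Put $\kappa=c_3\tau/\sqrt{J_*}$ and $\bar\ell=2\rho\|\xi_*\|_{\rm F}$. The affine functions $\ell\pm\kappa e_i$ and $\bar\ell-\ell$ are nonnegative on $\Sigma_T$, so they belong to $\mathcal P_1$. Therefore
$$\begin{bmatrix}\ell&e_i\\e_i&\bar\ell/\kappa^2\end{bmatrix}=\sum_\pm\frac{\ell\pm\kappa e_i}2\begin{bmatrix}1\\\pm1/\kappa\end{bmatrix}\begin{bmatrix}1\\\pm1/\kappa\end{bmatrix}^\top+\frac{\bar\ell-\ell}{\kappa^2}\begin{bmatrix}0&0\\0&1\end{bmatrix}\in\mathcal P_2.$$
This is (10) with $\mu=\kappa^2/\bar\ell\ge c_4\log M$. Since $J_*$ stays bounded, Proposition 2 shows that (7) is exact once $M$ exceeds a deterministic constant.

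The failure probabilities $O(M^{-\alpha/2}\log^NM)$ are summable over the powers of two. The Borel–Cantelli lemma gives $T_0<\infty$, and summing the tail with $\alpha>2\beta$ gives the stated bound. The last claim follows from $J_*=J_{\rm opt}(\Theta_s)+O(\rho)$. ∎

### C. Discussion

Exactness is stronger than optimality among static gains. Under white noise with identity covariance, no causal controller achieves an average cost below $J_{\rm opt}(\Theta_*)$ on the system $\Theta_*$. In the settings of Theorems 2 and 3, the gain from (7) is therefore worst-case optimal among all causal controllers, including nonlinear and adaptive ones.

The earlier designs do not even converge in the setting of Theorem 3. For (5), with $n\ge2$ and $\Theta_s$ regular, this is Proposition 1.

Now consider the overapproximation $\|W\|_{\rm F}^2\le\epsilon T$ of [1]. Under Assumption 2, the time average of $\|w(t)\|^2$ eventually stays below a constant smaller than $\epsilon$. The corresponding set of systems then contains a fixed ball around $\Theta_s$. Since $\nabla J_{\rm opt}(\Theta_s)\ne0$, any cost guaranteed on that set stays bounded away from $J_{\rm opt}(\Theta_s)$.

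The constant in (13) has not been optimized, and the constants in Theorem 3 are not claimed to be polynomial in the dimensions. Neither is needed to use (7). The LMI gives a valid guarantee for all data, and each $\Theta\in\Sigma$ gives a lower bound $J_{\rm opt}(\Theta)$ against which its value can be checked.

## VI. Illustrative examples

### A. The price of a common Lyapunov function

Consider a Frobenius noise bound for which $\Sigma$ is the Frobenius ball of radius $\delta$ around a regular system $\Theta_s$. Then $\nu=\delta$. By Corollary 1 and (8), for small $\delta$ the optimal value of (7) is
$$J_{\rm opt}(\Theta_s)+\delta\|\nabla J_{\rm opt}(\Theta_s)\|_{\rm F}+O(\delta^2).$$

The design of [1, Thm. 5] is necessary and sufficient for a common Lyapunov function. By [1, Thm. 1], its guarantee extends to the whole spectral norm ball of radius $\delta$. Its certified cost is therefore at least
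$$J_{\rm opt}(\Theta_s)+\delta\|\nabla J_{\rm opt}(\Theta_s)\|_{\rm nuc}+O(\delta^2),$$
where $\|\cdot\|_{\rm nuc}$ is the nuclear norm.

Take $\Theta_s=[aI\ \ I]$ with $a\ne0$, and $[C\ \ D]=I$. The gradient then has $n$ equal singular values. As $\delta\to0$, the common Lyapunov function multiplies the excess cost by at least $\sqrt n$.

### B. The need for a nondegeneracy condition

Let $n=m=1$, $[C\ \ D]=I$ and $\epsilon=\delta^2$. The data $(x(0),x(1),x(2))=(0,1,0)$ and $(u(0),u(1))=(1,0)$ give
$$\Sigma=\{(a,b)\mid|a|\le\delta,\ |b-1|\le\delta\},\qquad\nu=2\sqrt2\,\delta.$$
For every $K$, one of the systems $(\pm\delta,1)$ has $|a+bK|\ge\delta$. Hence $\max_\Sigma J(K,\cdot)\ge1+\delta^2$.

On the other hand, the Riccati equation $P=1+a^2P/(1+b^2P)$ gives $\max_\Sigma J_{\rm opt}=1+\delta^2/2+O(\delta^3)$. So (8) fails for all small $\delta$. The true system may be $(0,1)$, whose optimal closed-loop matrix is zero. This shows that regularity cannot simply be dropped from Corollary 1.

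## VII. Conclusion

We have shown that one LMI gives necessary and sufficient conditions for data-driven $\mathcal H_2$ control, without a common Lyapunov function, in two regimes. At a high signal-to-noise ratio, this holds for instantaneous, QMI and arbitrary generalized Frobenius bounds. For random noise that fills an instantaneous bound, it holds for all sufficiently long experiments. In these regimes, the results answer the $\mathcal H_2$ case of the two questions left open in [1].

We do not claim exactness for all data. It remains open whether $T_0$ is polynomial in the dimensions, and whether a similar result holds for $\mathcal H_\infty$ control, where the cost need not be differentiable.

## Appendix

*Proof of Proposition 1.* Put $A_K=A_s+B_sK$ and $C_K=C+DK$. The lower right block of (5) gives $\sum_t\alpha_tz(t)z(t)^\top\succeq\Pi Q^{-1}\Pi^\top$. Taking traces and using $Q\preceq P$, we obtain $R^2\sum_t\alpha_t\ge\operatorname{tr}P^{-1}$.

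Multiplying (5) by $[I\ \ \Theta_s]$ on the left and by its transpose on the right gives
$$P^{-1}-A_KQ^{-1}A_K^\top\succeq\sum_t\alpha_t\big(\epsilon I-w(t)w(t)^\top\big)\succeq0.$$
Each matrix $\epsilon I-w(t)w(t)^\top$ has trace at least $(n-1)\epsilon$. Together with a Schur complement, this yields
$$Q\succeq A_K^\top PA_K,\qquad\operatorname{tr}\big(P^{-1}-A_KQ^{-1}A_K^\top\big)\ge\frac{(n-1)\epsilon}{R^2}\operatorname{tr}P^{-1}.\tag{19}$$
These inequalities do not involve the data. The first implies that $P\succeq\Pi^\top\Pi\succeq I$, that $A_K$ is stable, and that $\operatorname{tr}P\ge J(K,\Theta_s)$.

Suppose that some sequence of pairs $(P,K)$ with $Q\succ0$ satisfies (19) and $\operatorname{tr}P\to J_{\rm opt}(\Theta_s)$. The sequence is bounded, so it has a limit point $(P,K)$. At this point,
$$P\succeq A_K^\top PA_K+C_K^\top C_K,\qquad\operatorname{tr}P=J_{\rm opt}(\Theta_s).$$
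This forces $K$ to be optimal and $Q=A_K^\top PA_K$. By regularity, $A_K$ is nonsingular. Hence $Q\succ0$ and $A_KQ^{-1}A_K^\top=P^{-1}$, which contradicts the limit of the second inequality in (19). ∎
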